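\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\miss}{\mathrm{miss}}

\title{Weighted $k$-Server Admits a Short Proof of\\ Exponential Competitiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-server problem on a uniform metric, each server has its own cost per move. Bijoy, Mondal, and Chiplunkar showed that randomization lowers the competitive ratio of this problem from doubly exponential in $k$ to $\exp(\mathcal{O}(k^2))$, and Hwang improved their bound to $20^k$. Both proofs depend on the same intricate lower bound on the offline cost of a recursively defined phase. We give a short, self-contained proof in which that argument is replaced by one linear inequality: the movement cost, plus a unit penalty for each marked request missed by the $\ell$ lightest servers, is at least half the $\ell$'th weight. The inequality adds up over subphases, so its inductive proof takes a few lines. It also loses very little. With one more lemma we obtain the ratio $\mathcal{O}(2^kk^3\log k)$, which matches the known $\Omega(2^k)$ lower bound up to a polynomial factor. The proofs also apply to generalized $k$-server on weighted uniform metrics.
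\end{abstract}

\section{Introduction}\label{sec_intro}

In the $k$-server problem of Manasse, McGeoch, and Sleator~\cite{MMS90}, points of a metric space are requested one after another, and one of $k$ servers has to reach each requested point before the next is revealed. Following Sleator and Tarjan~\cite{ST85}, an online algorithm is judged by its \textit{competitive ratio}, which compares the distance its servers travel with the best possible in hindsight. For randomized algorithms we consider an \textit{oblivious adversary}, who fixes the requests without seeing the coin tosses.

For identical servers, Koutsoupias and Papadimitriou~\cite{KP95} proved the deterministic ratio $2k-1$ on all metrics, and a recent preprint of Coester, Koutsoupias, and Zbysi\'nski~\cite{CKZ26} obtains the optimal ratio $k$. On \textit{uniform metrics}, where all non-zero distances equal $1$, the problem is paging, and its randomized ratio is $\Theta(\log k)$~\cite{FKL91}.

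\subsection*{Weighted $k$-server}

In the weighted problem~\cite{New91}, server $\ell$ pays $w_\ell$ per unit distance, and one asks for a ratio that is independent of the weights. This is much harder, even on uniform metrics. There, Fiat and Ricklin~\cite{FR94} gave a deterministic algorithm whose ratio is doubly exponential in $k$, and Bansal, Eli\'a\v{s}, and Koumoutsos~\cite{BEK17} showed that deterministic algorithms cannot avoid such growth. For randomized algorithms, Ayyadevara and Chiplunkar~\cite{AC21} proved a lower bound of $\Omega(2^k)$. The first singly exponential upper bound is the following theorem of Bijoy, Mondal, and Chiplunkar.

\begin{theorem}[\cite{BMC25}]\label{thm_main}
On every uniform metric and for all weights, weighted $k$-server has a randomized online algorithm with competitive ratio $\exp(\mathcal{O}(k^2))$.
\end{theorem}

Hwang~\cite{Hwa26} recently lowered the ratio to $20^k$. His proof retains the phases and the offline lower bound of~\cite{BMC25}, and improves the rule by which the algorithm chooses among its simulations.

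The purpose of this paper is to give a simpler proof of Theorem~\ref{thm_main}. The proof uses no earlier result. Combined with a rule of the kind Hwang uses, it also shows that the base of the exponent in the lower bound of~\cite{AC21} is the right one.

\begin{theorem}\label{thm_sharp}
The ratio in Theorem~\ref{thm_main} can be improved to $10\cdot2^kk^3\ln(3k)$.
\end{theorem}

\subsection*{Generalized $k$-server}

In generalized $k$-server on weighted uniform metrics, server $\ell$ has its own space $M_\ell$, in which every move costs $w_\ell$. A request names one point of each space, and it suffices that one server reaches the point named for it. Bansal, Eli\'a\v{s}, Koumoutsos, and Nederlof~\cite{BEKN18} extended the algorithm of Fiat and Ricklin to this setting, and the bounds of~\cite{BMC25,Hwa26} hold there as well. So do ours.

\begin{theorem}\label{thm_gks}
Theorems~\ref{thm_main} and~\ref{thm_sharp} remain true for generalized $k$-server on weighted uniform metrics.
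\end{theorem}

\subsection*{Our techniques}

We keep the recursive plan of~\cite{BMC25}, which has its roots in~\cite{FR94}. A phase of level $\ell$ first \textit{explores}: it runs phases of level $\ell-1$ and collects promising locations for server $\ell$. It then \textit{exploits}: it tries all these locations in parallel, while the algorithm follows the trials in random order. Locations are rated by counting \textit{marks}, which correspond to the demand vectors of~\cite{BMC25} and the witnesses of~\cite{Hwa26}.

The difficulty is to show that a phase is expensive offline, since the adversary's heavy servers may happen to stand where they make a subphase cheap. The earlier proofs classify the subphases. In~\cite{BMC25}, this takes a recursive notion of \textit{contamination} for every pair of levels, a two-parameter family of constants, two lemmas relating contamination to demand vectors, and a separate argument for the lowest level.

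We do not classify subphases. Instead, we charge the adversary one unit for each mark that its $\ell$ lightest servers miss, and prove that in every phase of level $\ell$,
\[
\text{movement cost}+\text{number of missed marks}\;\geq\;\Bigl(1-\frac{\ell}{2k}\Bigr)w_\ell .
\]
This statement has no hypothesis about the heavier servers. It therefore holds for \emph{all} subphases and can simply be summed, and at level $k$ the penalty vanishes. It also dictates the locations to try: those at which server $\ell$ would save a penalty of at least $w_\ell/(2k)$. The closest earlier idea is in the deterministic analysis of~\cite{FR94,BEKN18}, where an adversary with $\ell$ servers may ignore a small fraction of the requests. Replacing such a quota by a price is what makes our bound additive.

A second simplification is to define a phase as a procedure that reads the input, starting from a trivial level $0$. In~\cite{BMC25}, phases are decompositions of strings, and one must prove that these are unique, can be recognized online, and agree with the stopping times of the algorithm. For a procedure these questions do not arise.

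\subsection*{Organization of the paper}

Section~\ref{sec_prelims} fixes notation and Section~\ref{sec_phase} defines phases. Sections~\ref{sec_opt} and~\ref{sec_strategy} bound the offline and online costs of a phase, and Section~\ref{sec_alg} completes the proof of Theorem~\ref{thm_main}. Theorem~\ref{thm_sharp} is proved in Section~\ref{sec_sharp}, and Theorem~\ref{thm_gks} in Appendix~\ref{app_gks}.

\section{Preliminaries}\label{sec_prelims}

Let $M$ be a finite or infinite set of points, and let $0\leq w_1\leq\cdots\leq w_k$ be the weights. A \textit{configuration} $C\in M^k$ places server $\ell$ at $C[\ell]$. Passing from $C$ to $C'$ costs the sum of $w_\ell$ over all $\ell$ with $C[\ell]\neq C'[\ell]$. A \textit{solution} for the requests $r_1,\ldots,r_n$ is a sequence of configurations $C_0,\ldots,C_n$, where $C_0$ is the given initial configuration and $C_t$ has a server at $r_t$ for every $t\geq1$. We write $\OPT$ for the least cost of a solution. A randomized online algorithm is \textit{$c$-competitive} if its expected cost $\ALG$ is at most $c\cdot\OPT+b$, where $b$ does not depend on the requests. We let algorithms make several moves per request. This gives no extra power, since postponing the moves of a server until it is needed for a request never increases the cost.

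If $w_1=0$, then server $1$ can serve everything for free. Otherwise, scale the weights so that $w_1=1$, and round each of them up to a power of $2$. This changes the cost of every solution by a factor between $1$ and $2$, so it loses a factor of at most $2$ in the ratio. From now on we use the rounded weights, and we put $w_0=1$. Thus $w_\ell/w_{\ell-1}$ is a positive integer for every $\ell\in\{1,\ldots,k\}$.

\section{Phases and Marks}\label{sec_phase}

Phases and multiphases are deterministic procedures that watch the requests and move no servers. A procedure started at time $s$ reads $r_s,r_{s+1},\ldots$ until it \textit{ends}, on reading some $r_e$ with $e\geq s$. A procedure started at that time $e$ reads $r_e$ again. If the input runs out first, we call the procedure \textit{unfinished} and take $n+1$ as its end time. Along the way, a procedure makes \textit{marks}. A mark made at time $t$ is said to be \textit{on} the point $r_t$.

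\begin{definition}\label{def_phase}
Let $H\subseteq M$. A \textit{$(0,H)$-phase} waits for the first request outside $H$. At that time it makes one mark and ends.

Let $\ell\in\{1,\ldots,k\}$. An \textit{$(\ell-1,H)$-multiphase} runs $w_\ell/w_{\ell-1}$ many $(\ell-1,H)$-phases in succession, each starting at the time its predecessor ends. An \textit{$(\ell,H)$-phase} has two parts.
\begin{enumerate}
\item \textit{Explore.} Run an $(\ell-1,H)$-multiphase $Q^0$. When it ends, let the \textit{critical set} $S$ consist of the points on which $Q^0$ made at least $w_\ell/(2k)$ marks.
\item \textit{Exploit.} At the time $Q^0$ ends, start an $(\ell-1,H\cup\{p\})$-multiphase $Q^p$ for every $p\in S$, and run these in parallel. End as soon as all of them have ended (at once if $S=\emptyset$).
\end{enumerate}
The marks of a phase or multiphase are those of all the level-$0$ phases inside it. Marks made by different level-$0$ phases count separately, even if they are made at the same time.
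\end{definition}

For example, a $(1,H)$-phase marks the first request $p$ outside $H$. It then marks the first request outside $H\cup\{p\}$ and ends. In general, the set $H$ only grows as the recursion descends, which gives the following.

\begin{observation}\label{obs_H}
An $(\ell,H)$-phase or $(\ell,H)$-multiphase makes no mark on a point of $H$.
\end{observation}

\begin{lemma}\label{lem_size}
Let $d_\ell=(3k)^{2^\ell-1}$. A finished $(\ell,H)$-phase has at most $d_\ell w_\ell$ marks. For $\ell\geq1$, every critical set $S$ computed by an $(\ell,H)$-phase satisfies $|S|\leq(3k)^{2^{\ell-1}}$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ there is $1=d_0w_0$ mark. For $\ell\geq1$, a finished multiphase of level $\ell-1$ has at most $d_{\ell-1}w_\ell$ marks. Each point of $S$ carries at least $w_\ell/(2k)$ marks of $Q^0$, so $|S|\leq2kd_{\ell-1}\leq(3k)^{2^{\ell-1}}$. A finished phase consists of $1+|S|\leq3kd_{\ell-1}$ multiphases, and hence has at most $3kd_{\ell-1}^2w_\ell=d_\ell w_\ell$ marks.
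\end{proof}

\section{Analysis of the Offline Cost}\label{sec_opt}

Fix any solution $C_0,\ldots,C_n$. A mark made at time $t$ is \textit{$\ell$-missed} if $r_t\notin\{C_t[1],\ldots,C_t[\ell]\}$. Let $P$ be a finished phase or multiphase with start time $s$ and end time $e$. We write $\miss_\ell(P)$ for the number of its $\ell$-missed marks, and $\cost(P)$ for the cost of the transitions $C_s\to C_{s+1}\to\cdots\to C_e$. Successive phases share no transition and no mark, so both quantities add up over the phases of a multiphase.

\begin{lemma}\label{lem_opt}
For every $\ell\in\{0,\ldots,k\}$ and every $H$, every finished $(\ell,H)$-phase $P$ satisfies
\[
\cost(P)+\miss_\ell(P)\geq\Bigl(1-\frac{\ell}{2k}\Bigr)w_\ell .
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, the single mark is $0$-missed and $w_0=1$.

Let $\ell\geq1$. If the solution moves server $\ell$ during $P$, then $\cost(P)\geq w_\ell$ and we are done. Otherwise, server $\ell$ is at the same point $p$ in all of $C_s,\ldots,C_e$. Let $Q=Q^p$ if $p\in S$, and $Q=Q^0$ if $p\notin S$. Then $Q$ has fewer than $w_\ell/(2k)$ marks on $p$, by Observation~\ref{obs_H} in the first case and by the definition of $S$ in the second. An $(\ell-1)$-missed mark of $Q$ that is not on $p$ is also $\ell$-missed. Using this, and then summing the induction hypothesis over the phases of $Q$, we get
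\begin{align*}
\cost(P)+\miss_\ell(P)&\geq\cost(Q)+\miss_{\ell-1}(Q)-\frac{w_\ell}{2k}\\
&\geq\frac{w_\ell}{w_{\ell-1}}\Bigl(1-\frac{\ell-1}{2k}\Bigr)w_{\ell-1}-\frac{w_\ell}{2k}
=\Bigl(1-\frac{\ell}{2k}\Bigr)w_\ell .\qedhere
\end{align*}
\end{proof}

A solution serves every request, so no mark is $k$-missed. Hence we have the following.

\begin{corollary}\label{cor_opt}
Every finished $(k,\emptyset)$-phase $P$ has $\cost(P)\geq w_k/2$. In particular, it ends strictly later than it starts.
\end{corollary}

\section{Construction and Analysis of Strategies}\label{sec_strategy}

To \textit{serve} a phase or multiphase with start time $s$ and end time $e$ means to serve the requests $r_t$ with $s\leq t<e$. The request $r_e$ is left to whatever starts at time $e$. An online algorithm can run the procedure itself, so on seeing $r_t$ it knows whether $t<e$.

\begin{definition}\label{def_strategy}
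An \textit{$\ell$-strategy with constant $c$} is a randomized online algorithm with the following guarantee, for all $H$, $s$, and request sequences. If it is started at time $s$ in any configuration whose servers $\ell+1,\ldots,k$ occupy all points of $H$, then it serves the $(\ell,H)$-phase started at $s$, finished or not. In doing so it moves only servers $1,\ldots,\ell$, and its expected cost is at most $cw_\ell$.
\end{definition}

Staying put is a $0$-strategy with constant $0$. Now let $\ell\geq1$, and suppose we have an $(\ell-1)$-strategy with constant $c$. Calling it once per phase, with fresh randomness, serves a multiphase of level $\ell-1$ at expected cost at most $cw_\ell$. We serve an $(\ell,H)$-phase as follows.
\begin{enumerate}
\item Serve $Q^0$ in this way. If $Q^0$ is unfinished or $S=\emptyset$, nothing remains to be done.
\item For every $p\in S$, simulate a \textit{run} $R_p$ that serves $Q^p$ in the same way. It starts from the current configuration with server $\ell$ placed at $p$, so its servers $\ell,\ldots,k$ occupy all of $H\cup\{p\}$. Its cost $X_p$ therefore satisfies $\E[X_p]\leq cw_\ell$. Call $R_p$ \textit{alive} at the times before the end time of $Q^p$.
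\item At every remaining time $t$ before the phase ends, some run is alive. \textit{Follow} one such run, that is, move to the configuration in which it serves $r_t$.
\end{enumerate}
All these configurations agree on servers $\ell+1,\ldots,k$. So those servers never move, and passing between any two of the configurations costs at most $w_1+\cdots+w_\ell\leq kw_\ell$. Note that $S$ and the end times depend only on the requests, and not on any coin toss. It remains to say which run to follow. For Theorem~\ref{thm_main}, the random order used in~\cite{BMC25}, which goes back to~\cite{FFK98}, is enough.

\begin{lemma}\label{lem_strategy}
Let $\lambda=2^{k+1}\ln(3k)$. For every $\ell\in\{0,\ldots,k\}$, there is an $\ell$-strategy with constant $k(\lambda^\ell-1)$.
\end{lemma}

\begin{proof}
The case $\ell=0$ was noted above. For $\ell\geq1$, apply the construction with $c=k(\lambda^{\ell-1}-1)$. Draw an independent, uniformly random order of the runs, and always follow the first alive run in this order. Once followed, a run $R_p$ is followed for as long as it is alive, at a total cost of at most $kw_\ell+X_p$.

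List the runs by non-increasing end time. Whenever the $j$'th run of the list is alive, so are the $j-1$ runs listed before it. Hence it is followed only if it precedes all of them in the random order. This event has probability $1/j$ and is independent of the cost of the run. By Lemma~\ref{lem_size}, $\sum_{j=1}^{|S|}1/j\leq1+2^{k-1}\ln(3k)\leq\lambda-1$. The expected cost of the phase is thus at most
\[
cw_\ell+(\lambda-1)(k+c)w_\ell=\bigl(\lambda(k+c)-k\bigr)w_\ell=k(\lambda^\ell-1)w_\ell .\qedhere
\]
\end{proof}

\section{The Online Algorithm}\label{sec_alg}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take a $k$-strategy with constant $c$. Run $(k,\emptyset)$-phases in succession from time $1$, and serve each with this strategy. By Corollary~\ref{cor_opt}, time advances in every finished phase. So there are some number $N$ of finished phases followed by one unfinished phase, and every request is served. We have $\ALG\leq(N+1)cw_k$, while Corollary~\ref{cor_opt} gives $\OPT\geq Nw_k/2$. Hence
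\[
\ALG\leq2c\cdot\OPT+cw_k ,
\]
and the algorithm is $4c$-competitive for the original weights. By Lemma~\ref{lem_strategy}, we may take $c\leq k\lambda^k=\exp(\mathcal{O}(k^2))$.
\end{proof}

\section{A Nearly Tight Competitive Ratio}\label{sec_sharp}

For Theorem~\ref{thm_sharp}, we change only the choice of the followed run. As in Hwang's algorithm~\cite{Hwa26}, we combine the runs by multiplicative weights, so that $\ln|S|$ enters the recurrence additively. This way of combining online algorithms is due to Blum and Burch~\cite{BB00}, and the sampling rule below is the shrinking dartboard of Geulen, V\"ocking, and Winkler~\cite{GVW10}.

\begin{lemma}\label{lem_sharp}
Let $K=3k^2\ln(3k)$ and $\ell\in\{1,\ldots,k\}$. If there is an $(\ell-1)$-strategy with constant $c$, then there is an $\ell$-strategy with constant $(2+1/k)c+2^{\ell-1}K$.
\end{lemma}

\begin{proof}
Use the construction of Section~\ref{sec_strategy}, and put $\Delta=kw_\ell$. Give every run $R_p$ a score $z_p$, initially $1$. On a request for which an alive run $R_p$ pays $a_p$, its score becomes $z_p'=z_p/(1+a_p/(k\Delta))$. For a run that is not alive, put $a_p=z_p'=0$. In both cases,
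\begin{equation}\label{eq_score}
a_pz_p'\leq k\Delta\,(z_p-z_p').
\end{equation}
Let $Z=\sum_pz_p$ and $Z'=\sum_pz'_p$. Both are positive at all times before the phase ends.

We begin by moving to the starting configuration of a uniformly random run, at cost at most $\Delta$. On each request, we keep the current run $R_p$ with probability $z_p'/z_p$. Otherwise we redraw, choosing a run with probability proportional to its new score.

Condition on the coin tosses made for $Q^0$ and inside the runs, so that all scores are fixed. Suppose that before a request each $R_p$ is the current run with probability $z_p/Z$, as is true initially. Then $R_p$ is current and kept with probability $z_p'/Z$, and we redraw with probability $q=1-Z'/Z$. So afterwards $R_p$ is current with probability $z_p'/Z+qz_p'/Z'=z_p'/Z'$, and the supposition persists. By~\eqref{eq_score}, the expected cost of the request is at most
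\[
\sum_p\frac{a_pz_p'}{Z}+q\Delta\leq(k+1)\Delta q\leq(k+1)\Delta\ln\frac{Z}{Z'} .
\]
These bounds telescope. The total score starts at $|S|$. If $R_{p^*}$ is a run with the latest end time, then its score alone keeps the total at least $\exp(-X_{p^*}/(k\Delta))$. So the exploit part has conditional expected cost at most
\[
\Delta+(k+1)\Delta\ln|S|+(1+1/k)X_{p^*} .
\]
By Lemma~\ref{lem_size}, the first two terms sum to at most $k(k+2)2^{\ell-1}\ln(3k)\,w_\ell\leq2^{\ell-1}Kw_\ell$. We can choose $p^*$ as a function of the requests alone, so $\E[X_{p^*}]\leq cw_\ell$. Adding $cw_\ell$ for the explore part proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
By Lemma~\ref{lem_sharp} and induction from $\ell=0$, there is an $\ell$-strategy with constant $\ell K(2+1/k)^{\ell-1}$. For $\ell=k$, this is at most $\exp(1/2)\,kK2^{k-1}$. As shown in Section~\ref{sec_alg}, the competitive ratio is at most four times this constant, which is less than $10\cdot2^kk^3\ln(3k)$.
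\end{proof}

\section{Concluding Remarks and Open Problems}

Together with the lower bound of~\cite{AC21}, Theorems~\ref{thm_sharp} and~\ref{thm_gks} show that the worst-case randomized competitive ratio of both problems is $2^{k+\mathcal{O}(\log k)}$. We have not optimized the polynomial factor, and we leave open whether the ratio is $\Theta(2^k)$. Our algorithm may run doubly exponentially many simulations at once, so it does not address the question in~\cite{BMC25} about the trade-off between memory and competitiveness.

\appendix

\section{Extension to Generalized $k$-Server}\label{app_gks}

\begin{proof}[Proof of Theorem~\ref{thm_gks}]
Let $M$ be the disjoint union of $M_1,\ldots,M_k$. Configurations and requests now belong to $M_1\times\cdots\times M_k$, and $C$ serves $r$ if $C[i]=r[i]$ for some $i$. We adapt three definitions.
\begin{itemize}
\item A $(0,H)$-phase waits for the first request $r_t$ with no coordinate in $H$. Its one mark is \textit{on} each of the points $r_t[1],\ldots,r_t[k]$.
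\item The critical set of an $(\ell,H)$-phase consists of the points \emph{of $M_\ell$} on which $Q^0$ made at least $w_\ell/(2k)$ marks.
\item A mark made at time $t$ is $\ell$-missed if $C_t[i]\neq r_t[i]$ for all $i\leq\ell$.
\end{itemize}
Observation~\ref{obs_H} holds for the same reason as before. Lemma~\ref{lem_size} holds because every mark is on exactly one point of $M_\ell$. In Lemma~\ref{lem_opt}, the position $p$ of server $\ell$ lies in $M_\ell$, so $Q$ again has fewer than $w_\ell/(2k)$ marks on $p$, and its other $(\ell-1)$-missed marks are again $\ell$-missed. Staying put is still a $0$-strategy, because every request before the end of a $(0,H)$-phase has a coordinate in $H$, and that point is occupied by the server of its space. No other step depends on the form of the requests.
\end{proof}

\end{document}
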